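\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\P{{\mathbb P}}
\def\m{{\mathfrak m}}
\def\O{{\mathcal O}}
\def\I{{\mathcal I}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Syzygies of Veronese embeddings by lifting cycles]{Syzygies of Veronese embeddings by lifting cycles from a hyperplane section}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Mathematics Subject Classification (2020): 13D02, 14N05}

\begin{document}

\begin{abstract}
Let $L$ be a very ample line bundle which embeds a projective
variety $X$ as an $m$-regular subvariety of $\P H^0(X,L)$. E. Park
proved that $L^{\ell}$ has property $N_{\ell}$ whenever
$\ell\geq m$, together with weaker statements for smaller $\ell$. We
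derive all of this from one elementary induction, in which Koszul
cycles are lifted from a general hyperplane section. The induction
takes place on the coordinate ring of $X$ itself and works in every
characteristic. It uses no vector bundles and no regularity estimate
for modules of cycles. M. Green's theorem on projective space, on
which Park's proof depends, comes out as a special case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Consider a nondegenerate projective variety $X\subset\P^r$ and an
integer $\ell\geq1$. Forms of degree $\ell$ cut out a linear system
$V_{\ell}\subset H^0(X,\O_X(\ell))$, which gives the $\ell$-th
Veronese embedding
\[
\nu_{\ell}(X)\subset\P(V_{\ell}).
\]
Its equations and syzygies become simpler as $\ell$ grows, and one
wants to know how large $\ell$ has to be. D. Mumford \cite{Mumford}
showed that quadrics cut out $\nu_{\ell}(X)$ as soon as
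$\ell\geq\deg X$. Higher syzygies are measured as follows.

\begin{definition}
Let $L$ be a very ample line bundle on $X$ and put
$T=\Sym H^0(X,L)$. Then $L$ has property $N_p$ if
\[
\Tor_i^T\Big(\bigoplus_{n\geq0}H^0(X,L^n),K\Big)_{i+q}=0
\quad\mbox{for $0\leq i\leq p$ and $q\geq2$,}
\]
where $K$ is the ground field. A nondegenerate subvariety of a
projective space has property $N_{2,p}$ if the same vanishing holds
for its homogeneous coordinate ring, as a module over that of the
ambient space.
\end{definition}

\noindent The two properties agree for projectively normal
embeddings. The model result concerns projective space.

\begin{theorem}[M. Green, \cite{Green2}]\label{thm:Green}
The line bundle $\O_{\P^r}(\ell)$ has property $N_{\ell}$.
\end{theorem}

\noindent For other varieties, L. Ein and R. Lazarsfeld \cite{EL} and
F. J. Gallego and B. P. Purnaprajna \cite{GP} obtained property
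$N_{\ell-c}$ for large powers $L^{\ell}$, where $c$ depends on the
degree or on the regularity. E. Park removed the constant $c$. Recall
that $X\subset\P^r$ is \emph{$m$-regular} if
$H^i(\P^r,\I_X(m-i))=0$ for every $i\geq1$.

\begin{theorem}[E. Park, Theorem 1.5 in \cite{Park}]\label{thm:main}
Suppose that a very ample line bundle $L$ embeds the projective
variety $X$ as an $m$-regular subvariety of $\P H^0(X,L)$.\\
$(1)$ If $2\ell\geq m-1$, then $L^{\ell}$ is normally generated.\\
$(2)$ If $\ell=m-1$, then $L^{\ell}$ has property $N_{\ell-1}$.\\
$(3)$ If $\ell\geq m$, then $L^{\ell}$ has property $N_{\ell}$.
\end{theorem}

The purpose of this paper is to give a simpler proof of Theorem
\ref{thm:main}. Like Park, we prove a version that does not require
linear normality.

\begin{theorem}[cf. Theorem 1.6 in \cite{Park}]\label{thm:veronese}
Let $X\subset\P^r$ be a nondegenerate projective variety, and consider
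$\nu_{\ell}(X)\subset\P(V_{\ell})$.\\
$(1)$ If $X$ is $k$-normal for all $k\geq s$, then $\nu_{\ell}(X)$ is
$k$-normal for all $k\geq s/\ell$.\\
$(2)$ If the ideal of $X$ is generated in degrees $\leq t$, then that
of $\nu_{\ell}(X)$ is generated in degrees
$\leq\max\{2,\lceil t/\ell\rceil\}$.\\
$(3)$ If $X$ is $m$-regular, then $\nu_{\ell}(X)$ has property
$N_{2,p}$ for
\[
p\leq\min\{\ell,\,2\ell-m+1\}.
\]
\end{theorem}

\noindent{\bf Remark 1.1.} The bound in $(2)$ is printed in
\cite{Park} without rounding; Example 4.1 shows that it must be read
as above. In $(3)$ Park states $2\ell-m$ in place of $2\ell-m+1$.
Accordingly we obtain property $N_{\ell}$ in Theorem
\ref{thm:main}.$(2)$ as well. This gain can also be deduced from
\cite{BCR2}, as explained below, so our contribution is the proof and
not the bound. \qed\\

The earlier proofs go in two stages: they treat $\P^r$, and then they
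compare $X$ with $\P^r$. Park quotes Theorem \ref{thm:Green} for the
first stage. For the second he bounds the regularity of the exterior
powers of a kernel bundle, applies the theorem on the regularity of a
tensor product, and descends from the degenerate embedding of $X$ in
$\P H^0(\P^r,\O_{\P^r}(\ell))$. Other proofs of Theorem
\ref{thm:Green} are given in \cite{Green3} and \cite{LN}.

The shortest route that we know of is due to W. Bruns, A. Conca and
T. R\"omer. They estimate in turn the regularity of the cycles, the
homology and the boundaries of the Koszul complex on the forms of
degree $\ell$ (Proposition 2.4 in \cite{BCR1}, Proposition 3.2 in
\cite{BCR2}). Applied to the coordinate ring $R$ of $X$, their
regularity bound yields only property $N_{2,\ell-m+1}$. To reach
property $N_{\ell}$ they apply it to the polynomial ring and then
prove a comparison theorem (Theorem 5.2 and Corollary 5.3 in
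\cite{BCR1}). Alternatively, one can apply it to both the polynomial
ring and the ideal of $X$; the long exact sequence of Koszul homology
then gives Theorem \ref{thm:veronese}.$(3)$.\\

Our proof has a single stage. We do not estimate the regularity of the
cycles, but only the degrees of their generators. Put
$b=\max\{0,m-1-\ell\}$. We show that a cycle in
$\bigwedge^pR_{\ell}\otimes R_j$ is
\begin{enumerate}
\item[(i)] a sum of multiples of cycles of lower degree, if $j>b+p$;
\item[(ii)] a boundary, if $j\geq b+p+\ell$.
\end{enumerate}
These two statements prove each other. Statement (i) gives (ii)
because forms of degree $\ell$ kill Koszul homology. Statement (ii)
for $p-1$ is exactly what is needed to lift $p$-cycles from a
hyperplane section, and lifting gives (i). This is Proposition
\ref{prop:key}, whose proof is a short computation with elements.
Regularity enters only through its textbook behavior under a general
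hyperplane section.

The pattern of the induction is that of Mumford's proof of the basic
properties of regularity (Lecture 14 in \cite{M}). The step from (i)
to (ii) is the one used in Corollary 2.5 of \cite{BCR1}. The idea of
correcting a cycle until it is divisible by a variable appears for
monomial ideals in Theorem 3.3 of \cite{BCR1} and Proposition 3.7 of
\cite{BCR2}; see also $\S4$ of \cite{CM}. There the correction is a
rewriting procedure with explicit monomial syzygies. Here it is one
application of (ii), and so it applies directly to $R$.\\

The comparison with $\P^r$ is thus not needed for Theorem
\ref{thm:main}. It has its own interest, however, and for
completeness we include a short proof.

\begin{theorem}[E. Park, Theorem 1.7 in \cite{Park}]\label{thm:imply}
In the situation of Theorem \ref{thm:main}, write
$\P^r=\P H^0(X,L)$ and let $\ell\geq m$. If $\O_{\P^r}(\ell)$ has
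property $N_p$, then so does $L^{\ell}$.
\end{theorem}

{\bf Organization of the paper.} Standard facts on Koszul complexes
and regularity are recalled in $\S2$. Theorems \ref{thm:veronese} and
\ref{thm:main} are proved in $\S3$. Theorem \ref{thm:imply} and an
example occupy $\S4$.\\

{\bf Notations.} The field $K$ is algebraically closed, of arbitrary
characteristic, and $\ell,m$ are positive integers. We write
$S=K[x_0,\dots,x_r]$, and $R=S/I_X$ for the homogeneous coordinate
ring of $X\subset\P^r$. The letter $A$ stands for a graded quotient of
$S$, with irrelevant ideal $\m$; only $A=R$ and $A=S$ will be used.
All modules are graded and finitely generated.

\section{Preliminaries}
\subsection{Koszul complexes}
For an $A$-module $M$ put $C_{p,j}=\bigwedge^pA_{\ell}\otimes_KM_j$,
which is zero for $p<0$. The Koszul differential
$\partial:C_{p,j}\rightarrow C_{p-1,j+\ell}$ is
\[
\partial(f_1\wedge\dots\wedge f_p\otimes v)=
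\sum_{i=1}^p(-1)^{i-1}f_1\wedge\dots\wedge\widehat{f_i}\wedge\dots
\wedge f_p\otimes f_iv.
\]
Let $Z_{p,j}\subset C_{p,j}$ be the space of cycles and let
$H_{p,j}(M)=Z_{p,j}/\partial C_{p+1,j-\ell}$. The ring $A$ acts on
chains through the factor $M$, and this action commutes with
$\partial$. By the formula for $\partial$,
\begin{equation}\label{eq:kill}
fz=\partial(f\wedge z)\quad\mbox{for every $f\in A_{\ell}$ and every
cycle $z$.}
\end{equation}

Now take $A=M=R$. Then $R_{\ell}=V_{\ell}$, and
$R^{(\ell)}=\bigoplus_qR_{q\ell}$ is the homogeneous coordinate ring
of $\nu_{\ell}(X)\subset\P(V_{\ell})$. Computing $\Tor$ with the
Koszul resolution of $K$, as in \cite{Green1}, gives
\begin{equation}\label{eq:tor}
\Tor_p^{\Sym V_{\ell}}(R^{(\ell)},K)_{p+q}=H_{p,q\ell}(R).
\end{equation}

\subsection{Regularity and hyperplane sections}
A module $M$ is \emph{$a$-regular} if $H^i_{\m}(M)_k=0$ for all
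$i\geq0$ and $k>a-i$. It is then $a'$-regular for all $a'\geq a$. For
instance, $S$ is $0$-regular. The next two lemmas are standard (see
Chapter 4 in \cite{Eisenbud}); we recall their proofs.

\begin{lemma}\label{lem:ring}
If $X\subset\P^r$ is $m$-regular, then $R$ is $(m-1)$-regular and
$R_k=H^0(X,\O_X(k))$ for all $k\geq m-1$.
\end{lemma}

\begin{proof}
An $m$-regular sheaf is $(m+1)$-regular (Lecture 14 in \cite{M}), so
$H^i(\P^r,\I_X(k))=0$ for $i\geq1$ and $k\geq m-i$. The case $i=1$
gives the second assertion. The group $H^{i+1}_{\m}(I_X)_k$ equals
$H^i(\P^r,\I_X(k))$ for $i\geq1$, and is zero for $i=0$ since $I_X$ is
saturated. The first assertion now follows from the exact sequence
$H^i_{\m}(S)_k\rightarrow H^i_{\m}(R)_k\rightarrow
H^{i+1}_{\m}(I_X)_k$.
\end{proof}

\begin{lemma}\label{lem:section}
Let $M$ be an $a$-regular $A$-module with $\dim M>0$. Then there is an
$x\in A_1$ such that multiplication by $x$ is injective on $M_k$ for
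all $k>a$, and $M/xM$ is $a$-regular of dimension less than $\dim M$.
\end{lemma}

\begin{proof}
As $K$ is infinite, we can choose $x$ outside all associated primes of
$M$ other than $\m$. Then $\dim M/xM<\dim M$, and the kernel $N$ of
$x$ on $M$ has finite length. Hence $N\subset H^0_{\m}(M)$ is zero in
degrees $>a$, and $H^{i+1}_{\m}(M/N)=H^{i+1}_{\m}(M)$ for $i\geq0$.
From $0\rightarrow(M/N)(-1)\rightarrow M\rightarrow M/xM\rightarrow0$
we get the exact sequence
\[
H^i_{\m}(M)_k\rightarrow H^i_{\m}(M/xM)_k\rightarrow
H^{i+1}_{\m}(M)_{k-1},
\]
whose outer terms vanish for $k>a-i$.
\end{proof}

\section{The main theorem}
We keep the notation of $\S2.1$. We first read off Theorem
\ref{thm:veronese} from Proposition \ref{prop:key} below, and then
prove the proposition.\\

\noindent{\bf Proof of Theorem \ref{thm:veronese}.}
$(1)$ The $k$-normality of $\nu_{\ell}(X)$ and the $k\ell$-normality
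of $X$ both say that $R_{k\ell}=H^0(X,\O_X(k\ell))$.

\smallskip\noindent
$(2)$ By \eqref{eq:tor}, the minimal generators of degree $q+1$ are
counted by $H_{1,q\ell}(R)$. So we must show that a cycle
$z\in R_{\ell}\otimes R_{q\ell}$ is a boundary when $q\geq2$ and
$q\ell\geq t$. Lift $z$ to $z'\in S_{\ell}\otimes S_{q\ell}$. Then
$\partial z'$ lies in $(I_X)_{(q+1)\ell}=S_{\ell}\cdot(I_X)_{q\ell}$.
After subtracting an element of $S_{\ell}\otimes(I_X)_{q\ell}$, we may
therefore assume that $z'$ is a cycle. Since $q\ell\geq1+\ell$,
Proposition \ref{prop:key} with $A=M=S$ and $b=0$ shows that $z'$ is a
boundary. Hence so is $z$.

\smallskip\noindent
$(3)$ By Lemma \ref{lem:ring}, Proposition \ref{prop:key} applies to
$A=M=R$ with $b=\max\{0,m-1-\ell\}$. It gives $H_{p,j}(R)=0$ for all
$j\geq2\ell$, provided that
\[
p\leq\ell-b=\min\{\ell,\,2\ell-m+1\}.
\]
By \eqref{eq:tor} this proves the assertion. \qed

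\begin{proposition}\label{prop:key}
Let $M$ be an $A$-module which is generated in degrees $\leq b$ and is
$(b+\ell)$-regular. Then for every $p\geq0$,
\begin{enumerate}
\item[(i)] $Z_{p,j+1}=A_1\cdot Z_{p,j}$ for $j\geq b+p$;
\item[(ii)] $H_{p,j}(M)=0$ for $j\geq b+p+\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}
For given $M$ and $p$, statement (i) implies (ii): if
$j\geq b+p+\ell$, then $Z_{p,j}=A_{\ell}\cdot Z_{p,j-\ell}$ consists
of boundaries by \eqref{eq:kill}. We prove (i) by induction on
$p+\dim M$.

If $p=0$, every chain is a cycle. If $p\geq1$ and $M$ has finite
length, then $M=H^0_{\m}(M)$ is zero in degrees $>b+\ell$, so again
$Z_{p,j}=C_{p,j}$ for $j\geq b+p$. In both cases (i) holds because $M$
is generated in degrees $\leq b$.

Now let $p\geq1$ and $\dim M>0$, and take $x$ as in Lemma
\ref{lem:section}. Since $x$ is injective on $M$ in degrees
$>b+\ell$,
\[
(\star)\qquad\mbox{if $u\in C_{i,k}$ with $k>b$ and $xu$ is a cycle,
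then $u$ is a cycle.}
\]
Let $z\in Z_{p,j+1}$ with $j\geq b+p$. By (i) for the $A$-module
$M/xM$, we can write
\[
z=\sum_{\alpha}y_{\alpha}z_{\alpha}+xv
\quad\mbox{with}\quad\partial z_{\alpha}=xw_{\alpha},
\]
where $y_{\alpha}\in A_1$, $z_{\alpha},v\in C_{p,j}$ and
$w_{\alpha}\in C_{p-1,j+\ell-1}$. Note that
$j+\ell-1\geq b+(p-1)+\ell$. So $w_{\alpha}$ is a cycle by $(\star)$,
and hence a boundary by (ii) for $M$ and $p-1$. Write
$w_{\alpha}=\partial u_{\alpha}$ with $u_{\alpha}\in C_{p,j-1}$. Then
\[
z=\sum_{\alpha}y_{\alpha}\,(z_{\alpha}-xu_{\alpha})
+x\Big(v+\sum_{\alpha}y_{\alpha}u_{\alpha}\Big).
\]
Each $z_{\alpha}-xu_{\alpha}$ is a cycle. Therefore the last term is a
cycle, and by $(\star)$ so is $v+\sum y_{\alpha}u_{\alpha}$. Thus
$z\in A_1\cdot Z_{p,j}$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:main}.}
Let $R$ be the coordinate ring of $X\subset\P H^0(X,L)$. By Lemma
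\ref{lem:ring}, $R_k=H^0(X,L^k)$ for $k\geq m-1$.

\smallskip\noindent
$(1)$ For $q\geq2$ we have $q\ell\geq m-1$. Hence
$H^0(X,L^{q\ell})=R_{q\ell}$ is spanned by products of $q$ elements of
$R_{\ell}\subset H^0(X,L^{\ell})$.

\smallskip\noindent
$(2)$ and $(3)$ Let $\ell\geq m-1$. Then $R^{(\ell)}$ is the section
ring of $L^{\ell}$, and $\min\{\ell,2\ell-m+1\}=\ell$. So $L^{\ell}$
has property $N_{\ell}$ by Theorem \ref{thm:veronese}.$(3)$. \qed\\

\noindent{\bf Remark 3.1.} Theorem \ref{thm:Green} was not used. It is
the case $X=\P^r$, $L=\O_{\P^r}(1)$, $m=1$ of what we have proved. In
that case even $\S2.2$ can be omitted, since the modules met in the
induction are polynomial rings and one may take a variable for $x$.
\qed

\section{Applications and examples}
\subsection{Comparison with projective space}
The following argument is a dimension-shifting form of the method of
$\S5$ in \cite{BCR1}. It uses the standard fact that an $a$-regular
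module is generated in degrees $\leq a$ (Chapter 4 in
\cite{Eisenbud}).\\

\noindent{\bf Proof of Theorem \ref{thm:imply}.}
Take $A=S$. We claim that if $M$ is an $(\ell-1)$-regular $S$-module
generated by $M_0$, then
\[
H_{i,q\ell}(M)=0\quad\mbox{for $i\leq p$ and $q\geq2$.}
\]
We use induction on $i$, the case $i<0$ being trivial. Let $N$ be the
kernel of the surjection $F=S\otimes_KM_0\rightarrow M$. The long
exact sequence of local cohomology shows that $N$ is $\ell$-regular.
Put $N'=N(\ell)_{\geq0}$. Since $N(\ell)/N'$ has finite length and
lives in negative degrees, $N'$ is $0$-regular. Thus $N'$ is generated
by $N'_0$ and satisfies the hypotheses of the claim. In the exact
sequence
\[
H_{i,q\ell}(F)\rightarrow H_{i,q\ell}(M)\rightarrow
H_{i-1,(q+1)\ell}(N)=H_{i-1,q\ell}(N'),
\]
the first term vanishes because $\O_{\P^r}(\ell)$ has property $N_p$,
and the last vanishes by induction. This proves the claim.

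As $\ell\geq m$, Lemma \ref{lem:ring} shows that the claim applies to
$M=R$, and that $R^{(\ell)}$ is the section ring of $L^{\ell}$. A
linear section of $S_{\ell}\rightarrow R_{\ell}$ makes the complex
$\bigwedge^{\bullet}R_{\ell}\otimes R$ a direct summand of
$\bigwedge^{\bullet}S_{\ell}\otimes R$. The theorem now follows from
\eqref{eq:tor}. \qed

\subsection{The degrees of the equations}
The rounding in Theorem \ref{thm:veronese}.$(2)$ cannot be dropped.\\

\noindent{\bf Example 4.1.} Let $X\subset\P^2$ be a smooth quintic and
let $\ell=2$, so that $t/\ell=5/2$. No nonzero quartic vanishes on
$X$. Hence every quadric of $\P^5$ containing $\nu_2(X)$ contains the
whole Veronese surface. The ideal of $\nu_2(X)$ therefore needs a
generator of degree $3=\lceil5/2\rceil$. \qed

\end{document}
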